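\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Fock}{\overline{\mathcal{K}}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Lifting graded Hopf algebras to species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. The bosonic Fock functor turns a Hopf monoid in species into a graded Hopf algebra. We prove that, over a field of characteristic $\neq 2$, every $\mathbb{N}$-graded Hopf algebra is obtained in this way, from a Hopf monoid which is explicit and functorial. In characteristic $2$ the statement is false, but it remains true for Hopf algebras which vanish in degree $1$. In characteristic zero, we show that a connected Hopf algebra has a unique minimal lift, which is a subquotient of every lift and inherits commutativity, cocommutativity and, in finite type, self-duality.\\

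KEYWORDS. Hopf monoids; species; Fock functors; self-duality.\\

AMS CLASSIFICATION. 16T05, 16T30, 18M80, 20C30.

\tableofcontents

\section*{Introduction}

A Hopf algebra spanned by unlabelled combinatorial objects often comes from a finer structure on labelled objects, called a Hopf monoid in species or a twisted Hopf algebra. This theory goes back to Barratt, Joyal and Stover \cite{Barratt,Joyal,Stover}, and was developed by Patras and Reutenauer \cite{PR} and by Aguiar and Mahajan \cite{AM}. Labels are forgotten by the bosonic Fock functor $\Fock$, which takes coinvariants under the symmetric groups. When $\Fock(\h)\cong H$, we call $\h$ a \emph{lift} of $H$. Lifts are known for the following Hopf algebras, among others:
\begin{enumerate}
\item Symmetric and quasi-symmetric functions, which lift to set partitions and to set compositions \cite{AM}.
\item The usual Hopf algebras of graphs, posets, matroids and generalized permutahedra \cite{AA,AM}.
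\item Quasi-shuffle algebras of positively graded algebras, which lift to cofree Hopf monoids \cite[Chapter 11]{AM}.
\item Enveloping algebras of positively graded Lie algebras, which lift to twisted enveloping algebras \cite{Stover}. In characteristic zero this covers all connected cocommutative Hopf algebras \cite{MM}, and by duality the commutative ones of finite type.
\end{enumerate}
Each of these lifts uses either a combinatorial model or a structure theorem, and we know of no general existence result. The obvious attempt, letting $\S_n$ act trivially on $H_n$, fails: the compatibility axiom of a Hopf monoid has a single term where that of a Hopf algebra has a sum.\\

This leaves three questions:
\begin{enumerate}
\item Does every graded Hopf algebra have a lift?
\item Can the lift be chosen functorially, and how large is it?
\item Is there a smallest lift, and which properties does it inherit?
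\end{enumerate}
The answer to question 1 is yes if, and only if, the characteristic is not $2$ (theorem \ref{main} and proposition \ref{two}). We do not assume connectedness or finite type, and the positive result also holds for bialgebras and for the $q$-twisted versions of these notions. In characteristic $2$, lifts still exist if $H_1=(0)$; hence, over any field, every graded Hopf algebra has a lift after its degrees are doubled. We do not determine which Hopf algebras with $H_1\neq(0)$ lift in characteristic $2$. Our lifts are vector species, and we make no claim about set species.

For question 2, we construct a right adjoint $\R$ of $\Fock$ (proposition \ref{adj}) and prove that $\R(H)[n]$ is a direct sum of pieces indexed by the permutations of $[n]$ (theorem \ref{basis}). The piece of the identity is $H_n$. On each other piece some transposition acts by $-1$, so this piece disappears in the coinvariants when $2$ is invertible. The dimensions are given in corollary \ref{series}. Question 3 is answered in the last section, for connected Hopf algebras in characteristic zero (theorems \ref{minimal} and \ref{selfdual}).

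For connected $H$, the object $\R(H)$ sits inside one of the cofree Hopf monoids of \cite[Chapter 11]{AM}. The alternating sums of section 2 adapt the ribbon representations of Solomon \cite{Solomon}, and the standard basis and Garnir relations of skew Specht modules \cite{JP}. Everything we need about them is proved here.\\

{\bf Notations.}
\begin{enumerate}
\item $\K$ is a field and $q\in\K$ is fixed, with $q^0=1$. The usual notions correspond to $q=1$. Gradings are indexed by $\mathbb{N}$, and \emph{of finite type} means that all components are finite-dimensional.
\item A \emph{decomposition} of a finite set $I$ is a sequence $F=(S_1,\ldots,S_k)$, $k\geq1$, of disjoint, possibly empty subsets with union $I$. It is a \emph{composition} if no block is empty; by convention, the only composition of $\emptyset$ is $(\emptyset)$. The \emph{type} of $F$ is $(|S_1|,\ldots,|S_k|)$. We write $FG$ for concatenation, and $F\cap S=(S_1\cap S,\ldots,S_k\cap S)$.
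\item If $H$ is a graded coalgebra, then $H_F=H_{|S_1|}\otimes\cdots\otimes H_{|S_k|}$. The component $H_{s+t}\to H_s\otimes H_t$ of the coproduct is $\Delta_{s,t}$. We write $\Delta^i$ and $\Delta^i_{s,t}$ for $\Delta$ and $\Delta_{s,t}$ applied to the $i$-th factor of a tensor.
\end{enumerate}

\section{The universal Hopf monoid over a graded Hopf algebra}

\subsection{Hopf monoids and the Fock functor}

The following definitions are those of \cite[Chapters 8, 9 and 15]{AM}. If $H$ is a graded algebra, we give $H^{\otimes k}$ the product
$$(a_1\otimes\cdots\otimes a_k)(b_1\otimes\cdots\otimes b_k)=q^{\sum_{i>j}\deg(a_i)\deg(b_j)}\,a_1b_1\otimes\cdots\otimes a_kb_k.$$
A \emph{graded $q$-bialgebra} is a graded algebra and graded coalgebra whose coproduct and counit are algebra morphisms. Then every $\Delta^i:H^{\otimes k}\to H^{\otimes(k+1)}$ is an algebra morphism.

\begin{defi}\textnormal{
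A \emph{species} $\h$ is a functor $I\mapsto\h[I]$ from finite sets and bijections to vector spaces. It is a \emph{$q$-bimonoid} if it is given, naturally in $I=S\sqcup T$, an associative product $\h[S]\otimes\h[T]\to\h[I]$ with unit $1\in\h[\emptyset]$, and a coassociative coproduct $\Delta_{S,T}:\h[I]\to\h[S]\otimes\h[T]$ with counit $\varepsilon:\h[\emptyset]\to\K$, such that:
\begin{enumerate}
\item $\h[\emptyset]$ is a bialgebra.
\item If $I=S\sqcup T=S'\sqcup T'$, $x\in\h[S]$ and $y\in\h[T]$, then
\begin{equation}\label{compat}
\Delta_{S',T'}(xy)=q^{|S\cap T'|\,|T\cap S'|}\sum x'y'\otimes x''y'',
\end{equation}
where $\Delta_{S\cap S',S\cap T'}(x)=\sum x'\otimes x''$ and $\Delta_{T\cap S',T\cap T'}(y)=\sum y'\otimes y''$.
\end{enumerate}
It is a \emph{$q$-Hopf monoid} if it has an antipode, and \emph{connected} if $\h[\emptyset]=\K$.
}\end{defi}

A $q$-bimonoid has an antipode if, and only if, $\h[\emptyset]$ has one. Indeed, restriction to $\emptyset$ is a surjective morphism of convolution algebras, and a product of $n+1$ elements of its kernel vanishes on sets of size $\leq n$; so an element is invertible exactly when its restriction is. The same holds for a graded $q$-bialgebra $H$ and $H_0$.

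Let $\Fock(\h)_n$ be the space of coinvariants of $\S_n$ in $\h[n]$, where $[n]=\{1,\ldots,n\}$. If $|I|=n$, all bijections $I\to[n]$ induce the same map $x\mapsto\overline{x}$ from $\h[I]$ to $\Fock(\h)_n$. On tensors, the bar is applied to each factor. If $\h$ is a $q$-bimonoid, then $\Fock(\h)=\bigoplus_n\Fock(\h)_n$ is a graded $q$-bialgebra, with
$$\overline{x}\;\overline{y}=\overline{xy},\hspace{1cm}\Delta(\overline{x})=\sum_{S\sqcup T=I}\overline{\Delta_{S,T}(x)}.$$
A \emph{lift} of $H$ is a $q$-bimonoid $\h$ together with an isomorphism $\Fock(\h)\to H$ of graded $q$-bialgebras. Morphisms of lifts must respect these isomorphisms. Since $\h[\emptyset]\cong H_0$, any lift of a Hopf algebra is a Hopf monoid.

\subsection{Construction}

Let $H$ be a graded $q$-bialgebra.

\begin{defi}\textnormal{
For a finite set $I$, let $\R(H)[I]$ be the space of families $y=(y_F)$, indexed by the decompositions of $I$, such that $y_F\in H_F$ and, for every $F=(S_1,\ldots,S_k)$ and every $i$,
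\begin{equation}\label{rel}
\Delta^i(y_F)=\sum_{A\sqcup B=S_i}y_{(S_1,\ldots,S_{i-1},A,B,S_{i+1},\ldots,S_k)}.
\end{equation}
A bijection $\sigma$ acts by $(\sigma y)_{\sigma F}=y_F$.
}\end{defi}

Separating degrees, (\ref{rel}) says that $\Delta^i_{s,t}(y_F)$ is the sum of the terms with $|A|=s$ and $|B|=t$. When $s=0$ or $t=0$ there is only one such term.

\begin{lemma}\label{basic}
\begin{enumerate}
\item An element of $\R(H)[I]$ is determined by its components at the compositions of $I$. The map $y\mapsto y_{(\emptyset)}$ is a bijection from $\R(H)[\emptyset]$ to $H_0$.
\item $\R(H)[S]\otimes\R(H)[T]$ is identified with the space of families $y_{F,G}\in H_F\otimes H_G$ which satisfy (\ref{rel}) in $F$ for fixed $G$, and in $G$ for fixed $F$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Every decomposition is obtained from a composition by inserting empty blocks. By (\ref{rel}), each insertion amounts to applying some $\Delta^i_{0,t}$ or $\Delta^i_{s,0}$. For $I=\emptyset$, the inverse bijection sends $a\in H_0$ to the family of its iterated coproducts.

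2. Let $V$ be a vector space with basis $(v_j)$, and let $y_F=\sum_j y^j_F\otimes v_j\in H_F\otimes V$ satisfy (\ref{rel}). Each family $y^j$ belongs to $\R(H)[S]$. As $S$ has finitely many compositions, the first point shows that only finitely many $y^j$ are non-zero. So these families form exactly the space $\R(H)[S]\otimes V$. We apply this in the variable $F$ with $V=H_G$, and then in the variable $G$ with $V=\R(H)[S]$. \end{proof}

\begin{prop}\label{bimonoid}
$\R(H)$ is a $q$-bimonoid, with
$$(yz)_F=y_{F\cap S}\,z_{F\cap T},\hspace{1cm}(\Delta_{S,T}(u))_{F,G}=u_{FG},$$
for $y\in\R(H)[S]$, $z\in\R(H)[T]$ and $u\in\R(H)[S\sqcup T]$. Here the product on the right is that of $H^{\otimes k}$, where $k$ is the number of blocks of $F$. The unit and counit are those of $\R(H)[\emptyset]=H_0$.
\end{prop}

\begin{proof} As $\Delta^i$ is an algebra morphism,
$$\Delta^i((yz)_F)=\Delta^i(y_{F\cap S})\,\Delta^i(z_{F\cap T}).$$
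By (\ref{rel}), the right side is a sum over the pairs formed by a splitting of $S_i\cap S$ and a splitting of $S_i\cap T$, that is, over the splittings of $S_i$. This is (\ref{rel}) for $yz$. The product is associative and unital because that of $H^{\otimes k}$ is.

The coproduct is well defined by lemma \ref{basic}, and coassociative because concatenation is associative. By (\ref{rel}), applying $\varepsilon$ to the first factor of $u_{(\emptyset)G}$ gives $u_G$, and likewise on the other side; so it is counital. On $\R(H)[\emptyset]$ we recover the bialgebra $H_0$.

Finally, if $F$ and $G$ are decompositions of $S'$ and $T'$,
$$(\Delta_{S',T'}(yz))_{F,G}=y_{(F\cap S)(G\cap S)}\;z_{(F\cap T)(G\cap T)}.$$
To multiply these tensors, the $G$-part of the first, of degree $|S\cap T'|$, is moved past the $F$-part of the second, of degree $|T\cap S'|$. This gives (\ref{compat}). \end{proof}

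\subsection{The universal property}

\begin{prop}\label{adj}
The formula $\pi(\overline{y})=y_{(I)}$, for $y\in\R(H)[I]$, defines a morphism of graded $q$-bialgebras $\pi:\Fock(\R(H))\to H$. For any $q$-bimonoid $\h$ and any morphism $f:\Fock(\h)\to H$, there is a unique morphism $\tilde{f}:\h\to\R(H)$ such that $\pi\circ\Fock(\tilde{f})=f$. In other words, $\R$ is right adjoint to $\Fock$.
\end{prop}

\begin{proof} The component $y_{(I)}$ is unchanged by bijections, so $\pi$ is well defined. It preserves the unit and counit, and it is multiplicative because $(yz)_{(I)}=y_{(S)}z_{(T)}$. By (\ref{rel}),
$$(\pi\otimes\pi)\Delta(\overline{y})=\sum_{S\sqcup T=I}y_{(S,T)}=\Delta(y_{(I)}).$$

Let $\Delta_F$ be the iterated coproduct along a decomposition $F$ with $k$ blocks. In $\R(H)$ we have $y_F=\pi^{\otimes k}(\overline{\Delta_F(y)})$. So the only possible choice is
$$\tilde{f}(x)_F=f^{\otimes k}\big(\overline{\Delta_F(x)}\big).$$
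This family satisfies (\ref{rel}), by coassociativity and the definition of the coproduct of $\Fock(\h)$. The map $\tilde{f}$ is natural, preserves the unit and counit, and preserves the coproducts since $\Delta_{FG}=(\Delta_F\otimes\Delta_G)\Delta_{S,T}$. Iterating (\ref{compat}) gives
$$\overline{\Delta_F(xy)}=\overline{\Delta_{F\cap S}(x)}\;\,\overline{\Delta_{F\cap T}(y)}$$
in $\Fock(\h)^{\otimes k}$, for $x\in\h[S]$ and $y\in\h[T]$. Hence $\tilde{f}$ is multiplicative. \end{proof}

\section{Existence of lifts}

We keep a graded $q$-bialgebra $H$, and fix $n\geq1$.

\subsection{Alternating elements}

{\bf Notations.}
\begin{itemize}
\item If $F$ is a decomposition of $[n]$, then $D(F)$ is the set of partial sums $|S_1|+\cdots+|S_i|$ which belong to $[n-1]$.
\item A permutation $w\in\S_n$ is seen as the word $w_1\ldots w_n$, and $\Des(w)=\{j\mid w_j>w_{j+1}\}$. We write $F\prec w$ if $w$ lists first the elements of $S_1$, then those of $S_2$, and so on.
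\item $s_j$ is the transposition of $j$ and $j+1$. For $D\subseteq[n-1]$, $W_D$ is the subgroup generated by the $s_j$ with $j\in D$.
\end{itemize}

Let $D\subseteq[n-1]$, and let $(\alpha_1,\ldots,\alpha_k)$ be the sequence of positive integers with sum $n$ whose proper partial sums form $D$. We put
$$H^\Box_D=\{a\in H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_k}\mid\Delta^i_{\alpha_i,0}(a)=\Delta^{i+1}_{0,\alpha_{i+1}}(a)\mbox{ for }1\leq i<k\}.$$
This is the cotensor product over $H_0$; if $H_0=\K$, it is the whole tensor product. If $y\in\R(H)[n]$ and $F$ is a composition, then $y_F\in H^\Box_{D(F)}$. Indeed, both sides of the $i$-th condition equal the component of $y$ at $(\ldots,S_i,\emptyset,S_{i+1},\ldots)$.

Let $a\in H^\Box_D$, and let $F$ be a decomposition with $D\subseteq D(F)$. We gather consecutive blocks of $F$ into $k$ groups of total sizes $\alpha_1,\ldots,\alpha_k$. Applying the corresponding iterated coproduct to each factor of $a$, we get an element $a_F\in H_F$. Two groupings differ by moving empty blocks between adjacent groups, and such a move does not change the result, by coassociativity and the definition of $H^\Box_D$. So $a_F$ depends only on $a$ and the type of $F$. Moreover, $\Delta^i_{s,t}(a_F)=a_G$ whenever $G$ is obtained by splitting the $i$-th block of $F$ into blocks of sizes $s$ and $t$.

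\begin{defi}\textnormal{
Let $w\in\S_n$, $D\subseteq[n-1]$ and $a\in H^\Box_D$. For any decomposition $F$ of $[n]$, we put
$$m_{w,D}(F)=\sum_{c\in W_D,\;F\prec wc}\sgn(c),\hspace{.7cm}
[w,D,a]_F=\begin{cases}m_{w,D}(F)\,a_F&\mbox{if }D\subseteq D(F),\\0&\mbox{otherwise.}\end{cases}$$
}\end{defi}

\begin{lemma}\label{alt}
\begin{enumerate}
\item If $D\not\subseteq D(F)$, then $m_{w,D}(F)=0$.
\item $[w,D,a]\in\R(H)[n]$.
\item For all $\sigma\in\S_n$, $\sigma[w,D,a]=[\sigma w,D,a]$.
\item If $j\in D$, the transposition of $w_j$ and $w_{j+1}$ sends $[w,D,a]$ to its opposite.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Let $j\in D\setminus D(F)$. For any word $v$, we have $F\prec v$ if, and only if, $F\prec vs_j$. So the terms of $c$ and $cs_j$ cancel.

2. Fix $F$, $i$, and $s+t=|S_i|$. Let $G$ run over the decompositions obtained by splitting $S_i$ into blocks of sizes $s$ and $t$. They all have the same type, so they have the same set $D(G)\supseteq D(F)$, and the same $a_G$ when it is defined. If $F\prec v$, exactly one $G$ satisfies $G\prec v$; otherwise none does. Hence
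$$\sum_G m_{w,D}(G)=m_{w,D}(F).$$
We must show that $\Delta^i_{s,t}([w,D,a]_F)=\sum_G[w,D,a]_G$.

{\it First case: $D\subseteq D(F)$.} Both sides equal $m_{w,D}(F)\,a_G$.

{\it Second case: $D\not\subseteq D(G)$.} Both sides are zero by definition.

{\it Last case: $D\subseteq D(G)$ and $D\not\subseteq D(F)$.} The left side is zero by definition. The right side is $m_{w,D}(F)\,a_G$, which is zero by the first point.

3. This holds because $F\prec v$ is equivalent to $\sigma F\prec\sigma v$, and $a_{\sigma F}=a_F$.

4. If $\tau$ is this transposition, then $\tau w=ws_j$. Replacing $c$ by $s_jc$ gives $m_{ws_j,D}=-m_{w,D}$. \end{proof}

\subsection{A decomposition indexed by permutations}

Let $F_w$ be the composition of $[n]$ whose blocks are the maximal increasing runs of $w$, so that $D(F_w)=\Des(w)$. The map $w\mapsto F_w$ is a bijection onto the compositions such that $\max S_i>\min S_{i+1}$ for all $i$.

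\begin{theo}\label{basis}
Over any field, the following map is bijective:
$$\Phi:\left\{\begin{array}{rcl}
\displaystyle\bigoplus_{w\in\S_n}H^\Box_{\Des(w)}&\longrightarrow&\R(H)[n]\\
(a_w)&\longmapsto&\displaystyle\sum_w\,[w,\Des(w),a_w].
\end{array}\right.$$
\end{theo}

\begin{proof} The \emph{weight} of a composition $F=(S_1,\ldots,S_k)$ of $[n]$ is
$$\sum_{i=1}^{k-1}\;\sum_{x\in S_1\cup\cdots\cup S_i}x.$$
We say that $F$ \emph{precedes} $G$ if $F$ has fewer blocks than $G$, or has as many blocks and a strictly greater weight. This is a strict partial order on a finite set. Let $E$ be the map from $\R(H)[n]$ to $\bigoplus_wH^\Box_{\Des(w)}$ which sends $y$ to $(y_{F_w})_w$.\\

{\it First step: $E$ is injective.} Let $y\neq0$. By lemma \ref{basic}, there is a composition $F$ with $y_F\neq0$; we choose it so that $y_G=0$ for all compositions $G$ preceding $F$. Suppose that $\max S_i<\min S_{i+1}$ for some $i$. Merging $S_i$ and $S_{i+1}$ gives a composition $F'$ with $y_{F'}=0$. By (\ref{rel}) at $F'$, we have $\sum_Gy_G=0$, where $G$ runs over the splittings of the merged block with the type of $F$. As $S_i$ consists of the smallest elements of this block, every such $G\neq F$ has a strictly greater weight than $F$, so $y_G=0$. Hence $y_F=0$, a contradiction. Therefore $F=F_w$ for some $w$, and $E(y)\neq0$.\\

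{\it Second step: $E\circ\Phi$ is unitriangular.} Let $D=\Des(w)$ and $y=[w,D,a]$. We claim that $y_{F_w}=a$, and that $F_w$ precedes every other composition $F$ with $y_F\neq0$.

Such an $F$ satisfies $D\subseteq D(F)$. If the inclusion is strict, $F$ has more blocks than $F_w$. Otherwise $F$ is obtained by cutting a word $wc$, with $c\in W_D$, at the positions in $D$. It is thus enough to show that, for $c\neq1$, this composition has a strictly smaller weight than $F_w$.

Cut the set of positions into the maximal intervals $\{u,\ldots,v\}$ such that $u,\ldots,v-1\in D$. The group $W_D$ permutes each of these intervals, and $w$ is decreasing on each of them. So, for $j\in D$, the sum of the first $j$ letters of $wc$ is at most that of $w$, with equality only if $c$ preserves $[j]$. Moreover, $c$ preserves $[j]$ for all $j\notin D$. Equality of the weights therefore forces $c$ to preserve every $[j]$, that is, $c=1$. This proves the claim.\\

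{\it Conclusion.} By the second step, $E\circ\Phi$ is bijective. As $E$ is injective, both $E$ and $\Phi$ are bijective. \end{proof}

\subsection{Computation of the coinvariants}

\begin{theo}\label{main}
Let $H$ be a graded $q$-bialgebra. If $char(\K)\neq2$, or if $H_1=(0)$, then $\pi:\Fock(\R(H))\to H$ is an isomorphism. In particular, over a field of characteristic $\neq2$, every graded Hopf algebra is the image of a Hopf monoid under $\Fock$, and the functor $\R$ is fully faithful.
\end{theo}

\begin{proof} In degree $0$, this is lemma \ref{basic}. Let $n\geq1$. For $a\in H_n=H^\Box_\emptyset$, let $\iota(a)$ be the class of $[\mathrm{id},\emptyset,a]$. Then $\pi(\iota(a))=a$, so it suffices to prove that $\iota$ is surjective. The identity is the only permutation without descents. By theorem \ref{basis}, it is enough to show that the class of $y=[w,D,a]$ is zero whenever $D\neq\emptyset$.\\

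{\it First case: $char(\K)\neq2$.} By lemma \ref{alt}, there is a transposition $\tau$ such that $\tau y=-y$. So $2\overline{y}=0$, and $\overline{y}=0$.\\

{\it Second case: $char(\K)=2$ and $H_1=(0)$.} We may assume $a\neq0$, so that all the $\alpha_i$ are at least $2$. Let $j=\min D=\alpha_1$. Then $j\geq2$ and $j+1\notin D$. Put $D'=D\cup\{j-1\}$. The generators $s_{j-1}$ and $s_j$ of $W_{D'}$ commute with all the others, so $W_D$ has index $3$ in $W_{D'}$. Let $r_1,r_2,r_3$ represent the cosets $rW_D$, and put
$$z=\sum_{l=1}^3\sgn(r_l)\,[wr_l,D,a].$$
Then $z_F=m_{w,D'}(F)\,a_F$ if $D\subseteq D(F)$, and $z_F=0$ otherwise. If $D'\not\subseteq D(F)$, then $m_{w,D'}(F)=0$ by lemma \ref{alt}. If $D'\subseteq D(F)$, then $F$ has a block of size $1$, so $H_F=(0)$. Hence $z=0$. By lemma \ref{alt}, the three elements $[wr_l,D,a]$ have the same class as $y$. So $0=\overline{z}=3\overline{y}=\overline{y}$.\\

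Finally, a right adjoint whose counit is an isomorphism is fully faithful. \end{proof}

The hypothesis cannot be removed, even if lifts other than $\R(H)$ are allowed.

\begin{prop}\label{two}
($char(\K)=2$, $q=1$). The Hopf algebra $\K[x]/(x^2)$, with $x$ primitive of degree $1$, has no lift.
\end{prop}

\begin{proof} Let $\h$ be a lift. Then $\h[\emptyset]=\K$, and there are non-zero elements $x_1\in\h[\{1\}]$ and $x_2\in\h[\{2\}]$. By (\ref{compat}), $\Delta_{\{1\},\{2\}}(x_1x_2)=x_1\otimes x_2\neq0$, so $\h[2]\neq(0)$. On the other hand, $\h[2]$ has no coinvariants, so $1-s_1$ is surjective on it. As $(1-s_1)^2=0$ in characteristic $2$, we get $\h[2]=(0)$, a contradiction. \end{proof}

{\bf Remarks.}
\begin{enumerate}
\item For $q=1$, doubling the degrees of $H$ gives a Hopf algebra which vanishes in degree $1$, and which therefore has a lift over any field.
\item Tensoring with the sign representations exchanges $q$-Hopf monoids and $(-q)$-Hopf monoids, and turns $\Fock$ into the fermionic Fock functor \cite[Chapters 9 and 16]{AM}. So, if $char(\K)\neq2$, every graded Hopf algebra with the Koszul sign rule is the fermionic image of an ordinary Hopf monoid. This applies to the Steenrod algebra at an odd prime.
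\end{enumerate}

\subsection{Formal series}

\begin{cor}\label{series}
Let $H$ be connected and of finite type, and define integers $p_n$ by
$$\sum_{n\geq0}\dim(H_n)\,t^n=\Big(1-\sum_{n\geq1}p_nt^n\Big)^{-1}.$$
Then
$$\sum_{n\geq0}\dim(\R(H)[n])\,\frac{t^n}{n!}=\Big(1-\sum_{n\geq1}p_n\frac{t^n}{n!}\Big)^{-1}.$$
\end{cor}

\begin{proof} For a sequence $\gamma=(\gamma_1,\ldots,\gamma_l)$ of positive integers, put $p_\gamma=p_{\gamma_1}\cdots p_{\gamma_l}$. Then $\dim(H_m)$ is the sum of the $p_\gamma$ over the sequences with sum $m$. So $\dim(H^\Box_{\Des(w)})$ is the sum of the $p_\gamma$ over the sequences with sum $n$ whose partial sums contain $\Des(w)$. A given $\gamma$ occurs for $n!/(\gamma_1!\cdots\gamma_l!)$ permutations $w$. Theorem \ref{basis} gives the result. \end{proof}

This last computation is the run theorem of Gessel \cite{Gessel}. Here are the first values of $\dim(\R(H)[n])$ for some classical Hopf algebras:
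$$\begin{array}{l|c|c|c|c|c}
H&n=1&n=2&n=3&n=4&n=5\\
\hline \K[x]&1&2&6&24&120\\
\hline \mbox{Symmetric functions}&1&3&12&66&449\\
\hline \mbox{Quasi-symmetric functions}&1&3&13&75&541\\
\hline \mbox{Standard Young tableaux \cite{Poirier}}&1&3&13&77&567\\
\hline \mbox{Planar binary trees \cite{LR}}&1&3&14&87&674\\
\hline \mbox{Permutations \cite{MR}}&1&3&15&103&891
\end{array}$$

\section{Minimal lifts in characteristic zero}

From now on, $char(\K)=0$ and $H$ is connected; its lifts are then connected too. For any species $\h$, the map $x\mapsto\overline{x}$ is a bijection from the invariants of $\h[n]$ to $\Fock(\h)_n$.

\subsection{Existence and uniqueness}

Let $\h$ be a connected $q$-Hopf monoid and $I\neq\emptyset$. The space $P(\h)[I]$ of primitive elements is the intersection of the kernels of the $\Delta_{S,T}$. The space $Q(\h)[I]$ of indecomposables is the quotient of $\h[I]$ by the sum of the $\h[S]\,\h[T]$. In both cases, $I=S\sqcup T$ with $S$ and $T$ non-empty.

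\begin{defi}\textnormal{
A lift $\h$ of $H$ is \emph{minimal} if $\S_n$ acts trivially on $P(\h)[n]$ and on $Q(\h)[n]$ for all $n\geq1$.
}\end{defi}

Let $\h^\circ$ be the submonoid of $\h$ generated by the invariant elements of all the $\h[I]$. If $x$ is invariant, then $\Delta_{S,T}(x)$ is a sum of tensor products of invariant elements. By (\ref{compat}), $\h^\circ$ is therefore a Hopf submonoid. It has the same invariants as $\h$, so $\Fock(\h^\circ)=\Fock(\h)$. We put $\M(H)=\R(H)^\circ$, which is a lift of $H$ by theorem \ref{main}.

\begin{theo}\label{minimal}
\begin{enumerate}
\item $\M(H)$ is a minimal lift of $H$.
\item For any lift $\h$, the Hopf monoid $\M(H)$ is a quotient of the Hopf submonoid $\h^\circ$. In particular, $\dim(\M(H)[n])\leq\dim(\h[n])$ for all $n$.
\item Between two minimal lifts of $H$, there is a unique isomorphism of lifts.
\end{enumerate}
\end{theo}

\begin{proof} 1. The space $Q(\M(H))[n]$ is spanned by classes of invariant elements, so the action on it is trivial. If $y\in\R(H)[n]$ is primitive, then $y_F=0$ for every composition $F$ with at least two blocks. For $\sigma\in\S_n$, the families $y$ and $\sigma y$ then agree at all compositions, so $y$ is invariant by lemma \ref{basic}.

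2. Let $f:\Fock(\h)\to H$ be the given isomorphism, and $\tilde{f}:\h\to\R(H)$ the morphism of proposition \ref{adj}. As $f$ and $\pi$ are bijective, $\tilde{f}$ is bijective on coinvariants, hence on invariants. So $\tilde{f}(\h^\circ)=\M(H)$.

3. Let $\h$ be minimal. As the action on $Q(\h)[n]$ is trivial, Maschke's theorem shows that $\h[n]$ is spanned by invariant elements and by products of elements of smaller degrees. By induction, $\h=\h^\circ$, so $\tilde{f}$ maps $\h$ onto $\M(H)$.

Suppose that $\tilde{f}$ is not injective, and take a non-zero $x\in\h[n]$ in its kernel, with $n$ minimal. For $S$ and $T$ non-empty, $\tilde{f}\otimes\tilde{f}$ is injective on $\h[S]\otimes\h[T]$, so $\Delta_{S,T}(x)=0$. Thus $x$ is primitive, hence invariant. This contradicts the injectivity of $\tilde{f}$ on invariants. So $\tilde{f}$ is an isomorphism of lifts from $\h$ to $\M(H)$, and it is the only one by proposition \ref{adj}. \end{proof}

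{\bf Example.} The Hopf monoid of set partitions is the free commutative monoid on one primitive element for each non-empty set. It is therefore the minimal lift of the Hopf algebra of symmetric functions.

\begin{prop}
($q=1$). If $H$ is commutative, respectively cocommutative, then so is $\M(H)$.
\end{prop}

\begin{proof} If $H$ is commutative, then so is $\R(H)$, by the formula of proposition \ref{bimonoid}. Let $H$ be cocommutative, and let $x\in\M(H)[I]$ be invariant. If $I=S\sqcup T$ with $|S|=s$ and $|T|=t$, then
$$\Delta_{s,t}(\overline{x})=\binom{s+t}{s}\,\overline{\Delta_{S,T}(x)}.$$
Invariant tensors are determined by their classes, so $\Delta_{T,S}(x)$ is the flip of $\Delta_{S,T}(x)$. By (\ref{compat}), the elements having this property for all $S$ and $T$ form a submonoid. It contains the generators of $\M(H)$. \end{proof}

\subsection{Self-duality}

If $\h$ is of finite type, the spaces $\h^*[I]=\h[I]^*$ form a $q$-Hopf monoid, with the transposed operations. A \emph{non-degenerate Hopf pairing} on $\h$ is the family of bilinear forms given by an isomorphism $\h\to\h^*$. We use the same term for the form given by a graded isomorphism from $H$ to its graded dual $H^*$. If $H$ is of finite type, so is $\M(H)$, by theorem \ref{basis}.

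\begin{theo}\label{selfdual}
Let $H$ be of finite type.
\begin{enumerate}
\item $\M(H)^*$ is a minimal lift of $H^*$.
\item For any non-degenerate Hopf pairing on $H$, there is a unique non-degenerate Hopf pairing on $\M(H)$ such that, for all $n$ and all $x,y\in\M(H)[n]$,
$$\sum_{\sigma\in\S_n}\langle x,\sigma y\rangle=\langle\overline{x},\overline{y}\rangle.$$
It is symmetric if the pairing on $H$ is symmetric.
\end{enumerate}
\end{theo}

\begin{proof} 1. Put $\h=\M(H)$. We recall the norm pairing of \cite[Chapter 15]{AM}. For $\varphi\in\h^*[I]$ and $x\in\h[I]$, let
$$(\overline{\varphi},\overline{x})=\sum_{\sigma}\varphi(\sigma x),$$
the sum being over the permutations of $I$. As $char(\K)=0$, this is a perfect pairing between $\Fock(\h^*)$ and $\Fock(\h)$. Let $\varphi\in\h^*[S]$ and $\psi\in\h^*[T]$, with $I=S\sqcup T$. Grouping the permutations $\sigma$ according to the set $\sigma^{-1}(S)$, we obtain
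$$(\overline{\varphi}\,\overline{\psi},\overline{x})=\sum_\sigma(\varphi\otimes\psi)(\Delta_{S,T}(\sigma x))=(\overline{\varphi}\otimes\overline{\psi},\Delta(\overline{x})).$$
The same holds with $\h$ and $\h^*$ exchanged. So $\h^*$ is a lift of $H^*$. The primitive elements of $\h^*$ are the orthogonal of the decomposable elements of $\h$, and conversely. Hence $P(\h^*)[n]\cong Q(\h)[n]^*$ and $Q(\h^*)[n]\cong P(\h)[n]^*$, so $\h^*$ is minimal.

2. The pairing on $H$ gives an isomorphism $H\to H^*$, which makes $\h$ a minimal lift of $H^*$. The required pairings are exactly the isomorphisms of lifts $\h\to\h^*$, and by theorem \ref{minimal} there is exactly one. If the pairing on $H$ is symmetric, then $(x,y)\mapsto\langle y,x\rangle$ satisfies the same conditions, so it is the same pairing. \end{proof}

\begin{cor}
($q=1$). Let $H$ be a connected graded Hopf algebra of finite type, free as an algebra and cofree as a coalgebra. Then $H$ has a lift with a symmetric, non-degenerate Hopf pairing.
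\end{cor}

\begin{proof} Foissy proved that, in characteristic $\neq2$, such a Hopf algebra has a symmetric, non-degenerate, homogeneous Hopf pairing \cite[Section 1.2]{Foissy}. Theorem \ref{selfdual} extends it to $\M(H)$. \end{proof}

\end{document}
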